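# The abelian p-groups that admit packings of Latin square type partial difference sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedwab and Li constructed LP-packings with $p^m$ parts in $\prod_{i=1}^v\mathbb Z_{p^i}^{2s_i}$, where $m$ is the smallest nonzero $s_i$. We replace $m$ by $s_v$, for the same groups and the same avoided subgroups. We then prove that a nontrivial abelian $p$-group of square order has an LP-packing if and only if it has at least two cyclic factors of maximal order. For every such group we determine the logarithm of the largest number of parts up to an absolute constant factor. We also classify the abelian $2$-groups that contain a reversible Hadamard difference set.

## 1. Introduction

Throughout, $p$ is a prime and groups are finite abelian $p$-groups, written additively. A *half* of $G$ is a subgroup of order $\sqrt{|G|}$. For $G\ne0$, let $w(G)$ be the number of factors of maximal order in a decomposition of $G$ into cyclic groups.

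A $(|G|,k,\lambda,\mu)$ *partial difference set* is a $k$-subset $P\subseteq G$ whose differences represent each nonzero element of $P$ exactly $\lambda$ times, and every other nonzero element exactly $\mu$ times. It is *regular* if $0\notin P=-P$.

Let $|G|=n^2$, let $n=tc$ with $t>1$, and let $U$ be a half of $G$. Following Jedwab and Li [1], a $(c,t)$ *LP-packing in $G$ relative to $U$* is a partition of $G\setminus U$ into $t$ regular partial difference sets with the Latin square type parameters
$$\bigl(n^2,\ c(n-1),\ n+c^2-3c,\ c^2-c\bigr).$$
We call it a *$t$-packing* for short. Let $\kappa(G)$ be the largest $k$ such that $G$ has a $p^k$-packing relative to some half, and put $\kappa(G)=0$ if there is none.

### Previous results

The main theorem of [1] extends constructions of Leung and Ma, Hou, Polhill and others.

> **Theorem** (Jedwab–Li [1, Theorem 1.1]). Let $G_i=\mathbb Z_{p^i}^{2s_i}$, let $U_i$ be a half of $G_i$, and let $m=\min\{s_i:s_i>0\}$. For $1\le k\le m$, the group $\prod_iG_i$ has a $p^k$-packing relative to $\prod_iU_i$.

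Using a construction of Hou, Leung and Xiang [2], they also allow an extra factor $\mathbb Z_{p^2}^r$ with $r>1$ odd, provided that in addition
$$k\le\sigma(p,r):=\max_{\ell\mid r}\ \ell\left(\left\lfloor\frac{r/\ell-2}{p}\right\rfloor+1\right)$$
[1, Corollary 5.7]. In all these groups, every cyclic factor other than $\mathbb Z_{p^2}$ has even multiplicity. Problem P1 of [1] asks for further base cases, especially of odd rank.

Later work has concentrated on the connection with bent partitions, surveyed in [4]. In particular, Alkan, Anbar, Kalaycı and Meidl [3] obtain new packings by lifting generalized spreads. To my knowledge, the results of [1] remain the best general existence theorems in terms of the group and the number of parts.

A $2$-packing consists of two reversible Hadamard difference sets. These are $(4c^2,2c^2-c,c^2-c)$ difference sets $D$ with $D=-D$. According to [1, Corollary 8.4 and Remark 8.5], the abelian $2$-groups known to contain one are
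$$\mathbb Z_2^{2u}\times\mathbb Z_4^{r}\times\prod_{i\ge3}\mathbb Z_{2^i}^{2s_i}.\tag{1}$$

### New results

**Theorem 1.** *For $1\le i\le v$, let $G_i=\mathbb Z_{p^i}^{2s_i}$ and let $U_i$ be a half of $G_i$, where $s_v>0$. For $1\le k\le s_v$, the group $\prod_iG_i$ has a $p^k$-packing relative to $\prod_iU_i$.*

For example, in $\mathbb Z_{p^2}^{2s}\times\mathbb Z_p^2$ the number of parts rises from $p$ to $p^s$.

**Theorem 2.** *Let $G\neq0$ be an abelian $p$-group of square order, and let $w=w(G)$.*

*(a) $G$ has an LP-packing if and only if $w\ge2$. In that case $\kappa(G^d)\ge d$ for every $d\ge1$.*

*(b) $\lfloor w/6\rfloor-1\le\kappa(G)\le w-1$.*

Thus $\kappa(G)=\Theta(w)$ for $w\ge2$, with constants independent of $p$ and of the smaller cyclic factors. The groups covered include $\mathbb Z_{p^4}^3$, $\mathbb Z_{p^3}^3\times\mathbb Z_p$ and $\mathbb Z_{p^3}^2\times\mathbb Z_{p^2}$, for which [1] gives no packing.

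**Theorem 3.** *A nontrivial abelian $2$-group $G$ of square order contains a reversible Hadamard difference set if and only if $\exp G\le4$ or $w(G)\ge2$.*

As in [1], the trivial $(4,1,0)$ difference set is allowed. The substance of Theorem 3 is existence in groups outside the list (1), such as $\mathbb Z_8^3\times\mathbb Z_2$ and $\mathbb Z_{16}^3$.

The gluing formalism of Section 2 is a variant of the LP-partitions of [1]. These are related to the Latin shells of Hou and Nechaev [5], and their recursive use is modelled on Davis and Jedwab [6]. The new ingredients are three reductions (Propositions 7, 9 and 11) and the upper bound in Section 6.

## 2. Shells

Let $G^*=\operatorname{Hom}(G,\mathbb Q/\mathbb Z)$. Write $A^\perp\le G^*$ for the annihilator of $A\le G$, and put $G[m]=\{x:mx=0\}$. We use the unitary Fourier transform
$$\hat f(\xi)=|G|^{-1/2}\sum_{x\in G}f(x)e^{2\pi i\xi(x)},$$
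applied coordinatewise to vector-valued functions. If $\Lambda$ is a half, then $\widehat{1_\Lambda}=1_{\Lambda^\perp}$.

Let $t>1$ be a power of $p$. Put $v_i=e_i-\frac1t(1,\dots,1)\in\mathbb R^t$, where $e_1,\dots,e_t$ is the standard basis. A *$t$-colouring* of $S\subseteq G$ is a function on $G$ that takes values in $\{v_1,\dots,v_t\}$ on $S$ and vanishes elsewhere. For $S\subseteq G$ and $T\subseteq G^*$, call $(S,T)$ *$t$-good* if some $t$-colouring of $S$ has a $t$-colouring of $T$ as its Fourier transform.

A pair $(V,H)$ of subgroups is *balanced* if $H\le V$ and $|H||V|=|G|$. We identify $(V/H)^*$ with $H^\perp/V^\perp$.

**Lemma 4.**

*(a) If $U$ is a half of $G\ne0$, then $G$ has a $t$-packing relative to $U$ if and only if $(G\setminus U,\,G^*\setminus U^\perp)$ is $t$-good.*

*(b) Suppose the pairs $(S_j,T_j)$ are $t$-good, the $S_j$ are pairwise disjoint, and the $T_j$ are pairwise disjoint. Then $(\bigcup S_j,\bigcup T_j)$ is $t$-good.*

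*(c) If $(V,H)$ is balanced and $(S,T)$ is $t$-good in $V/H$, then the preimages of $S$ in $V$ and of $T$ in $H^\perp$ form a $t$-good pair in $G$.*

*(d) A $t$-good pair is $t'$-good for every divisor $t'>1$ of $t$.*

*Proof.* (a) Put $n=|U|$ and $c=n/t$. We use the character criterion [1, Lemma 3.3]. It says that sets $P_1,\dots,P_t$ of size $c(n-1)$ form a $t$-packing relative to $U$ if and only if their character sums at each $\xi\ne0$ satisfy the following:

- if $\xi\in U^\perp$, they all equal $-c$;
- if $\xi\notin U^\perp$, one equals $n-c$ and the others equal $-c$.

Given a partition $P_1,\dots,P_t$ of $G\setminus U$, let $f=\sum_jv_j1_{P_j}$. Its $j$th coordinate is $f_j=1_{P_j}-\frac1t1_{G\setminus U}$, so
$$\sum_{x\in P_j}e^{2\pi i\xi(x)}=n\hat f_j(\xi)+cn\,1_{\{0\}}(\xi)-c\,1_{U^\perp}(\xi).$$
Hence the conditions on sizes and character sums say exactly that $\hat f$ is a $t$-colouring of $G^*\setminus U^\perp$. The size condition forces $t\mid n$.

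(b) Add the colourings.

(c) Pull the colouring $f$ back to $V$ and extend it by zero, obtaining $F$. Then $\hat F$ vanishes outside $H^\perp$. On $H^\perp$ it is the pullback of $\hat f$ multiplied by $|G|^{-1/2}|H||V/H|^{1/2}=1$.

(d) Apply the linear map $\mathbb R^t\to\mathbb R^{t'}$ that adds coordinates in blocks of size $t/t'$. ∎

Call a balanced pair $(V,H)$ a *$t$-shell* of $G$ if $(G\setminus V,\,G^*\setminus H^\perp)$ is $t$-good. Write $G\to_tG'$ if $G$ has a $t$-shell with $V/H\cong G'$. Lemma 4(b) and (c) give the following rule.

**Composition rule.** *If $(V,H)$ is a $t$-shell of $G$ and $(V'/H,H'/H)$ is a $t$-shell of $V/H$, then $(V',H')$ is a $t$-shell of $G$.*

In particular, $\to_t$ is transitive. By Lemma 4(a), a $t$-packing relative to $U$ exists exactly when $(U,U)$ is a $t$-shell. So $G\ne0$ has a $t$-packing exactly when $G\to_t0$.

The next lemma is the classical spread construction.

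**Lemma 5.** *The group $\mathbb Z_p^{2d}$ has a $p^d$-packing relative to any half $U$.*

*Proof.* Let $q=p^d$. Identify the group with $\mathbb F_q^2$ so that $U$ is a line through $0$, and let $L_1,\dots,L_q$ be the other such lines. Since $\sum_i v_i=0$, the function $\sum_iv_i1_{L_i}$ is a colouring of the complement of $U$. The subgroups $U^\perp,L_1^\perp,\dots,L_q^\perp$ also cover each nonzero element exactly once. Hence the transform $\sum_iv_i1_{L_i^\perp}$ is a colouring of the complement of $U^\perp$. ∎

**Lemma 6.** *Let $(V,H)$ be balanced, with $G/V\cong H\cong\mathbb Z_p^d$. Let $(\Lambda_j)$ be a family of halves with $\Lambda_j+V=G$ and $\Lambda_j\cap H=0$. Suppose that*

- *(P) each element of $G\setminus V$ lies in $\Lambda_j+H$ for exactly one $j$;*
- *(D) each element of $G^*\setminus H^\perp$ vanishes on $\Lambda_j\cap V$ for exactly one $j$.*

*Then $(V,H)$ is a $p^d$-shell.*

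*Proof.* The pair $(\Lambda_j+H,\Lambda_j\cap V)$ is balanced, and
$$(\Lambda_j+H)/(\Lambda_j\cap V)\cong (G/V)\times H\cong\mathbb Z_p^{2d}.$$
Apply Lemma 5 to this quotient, relative to the image of $H$. The preimage of that image is $(\Lambda_j\cap V)+H=(\Lambda_j+H)\cap V$. By Lemma 4(c), the pair
$$\bigl((\Lambda_j+H)\setminus V,\ (\Lambda_j\cap V)^\perp\setminus H^\perp\bigr)$$
is $p^d$-good. Now apply (P), (D) and Lemma 4(b). ∎

For $a,d\ge1$ and $X\cong Y\cong\mathbb Z_{p^a}^d$, put
$$G=X\times K\times Y,\qquad V=pX\times K\times Y,\qquad H=0\times0\times p^{a-1}Y.\tag{2}$$
Let $\mathrm S(a,d,K)$ be the statement that this pair $(V,H)$ is a $p^d$-shell. It implies
$$\mathbb Z_{p^a}^{2d}\times K\ \to_{p^d}\ \mathbb Z_{p^{a-1}}^{2d}\times K.$$

For each $m\ge1$, fix a set $\mathcal T_m$ of $p^m$ symmetric integer $m\times m$ matrices whose pairwise differences are invertible modulo $p$. Such a set is obtained by lifting the Gram matrices of the forms $\operatorname{Tr}(\lambda xy)$ on $\mathbb F_{p^m}$, for $\lambda\in\mathbb F_{p^m}$.

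## 3. Proof of Theorem 1

**Proposition 7.** *If $p^{a-1}L=0$, then $\mathrm S(a,d,L\times L)$ holds for every $d\ge1$.*

The point is that the rank of $L$ may be much smaller than $d$.

*Proof.* Let $X=\mathbb Z_{p^a}^d$, $M=X\times L$ and $M'=pX\times L$. Up to isomorphism, (2) is
$$G=M\times M^*,\qquad V=M'\times M^*,\qquad H=0\times (M')^\perp.$$
We construct a family of $|M'|$ symmetric biadditive forms $\beta:M\times M\to\mathbb Q/\mathbb Z$ with the following property:
$$\text{for each }x\in M\setminus M',\text{ the map }\beta\mapsto\beta(x,\cdot)|_{M'}\text{ is a bijection onto }(M')^*.\tag{3}$$

Write $L=\prod_j\mathbb Z_{p^{b_j}}$ with $a-1\ge b_1\ge b_2\ge\cdots$. For $1\le i\le a-1$, let $r_i=\#\{j:b_j\ge i\}$ and define
$$\pi_i:M\to\mathbb Z_{p^{i+1}}^{\,d+r_i},\qquad (x_1,\dots,x_d;z_1,z_2,\dots)\mapsto(x_1,\dots,x_d,pz_1,\dots,pz_{r_i}).$$
This is a well-defined homomorphism, because $i+1\le a$ and $b_j\ge i$ for $j\le r_i$. Moreover,
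$$\pi_i(M')=p\,\mathbb Z_{p^{i+1}}^{\,d+r_i},\qquad \pi_i(x)\not\equiv0\pmod p\quad\text{for }x\notin M'.\tag{4}$$
For each tuple $(T_i)\in\prod_{i=1}^{a-1}\mathcal T_{d+r_i}$, put
$$\beta(x,y)=\sum_{i=1}^{a-1}p^{-i-1}\,\pi_i(x)^{\mathsf T}T_i\,\pi_i(y)\in\mathbb Q/\mathbb Z.$$
The number of tuples is $p^{d(a-1)}|L|=|M'|$, so for (3) it suffices to prove injectivity.

Let $\beta,\beta'$ come from distinct tuples, and let $i$ be the largest index with $T_i\ne T_i'$. Fix $x\notin M'$. For $y\in M'$, the $j$th summand of $(\beta-\beta')(x,y)$ vanishes if $j>i$, and by (4) it has order dividing $p^j$ if $j\le i$. By (4) and the invertibility of $T_i-T_i'$ modulo $p$, we can choose $y\in M'$ so that the $i$th summand has order exactly $p^i$. Then $\beta(x,y)\ne\beta'(x,y)$, which proves (3).

Put $\Lambda_\beta=\{(x,\beta(x,\cdot)):x\in M\}$. This is a half with $\Lambda_\beta+V=G$ and $\Lambda_\beta\cap H=0$. An element $(x,\phi)$ lies in $\Lambda_\beta+H$ exactly when $\phi|_{M'}=\beta(x,\cdot)|_{M'}$. So (3) gives (P).

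Identify $G^*$ with $G$ through the nondegenerate pairing
$$\bigl((x,\phi),(y,\psi)\bigr)\mapsto\psi(x)-\phi(y).$$
Then $V^\perp=H$ and $H^\perp=V$. Since $\beta$ is symmetric, $\Lambda_\beta^\perp=\Lambda_\beta$. Hence $(\Lambda_\beta\cap V)^\perp=\Lambda_\beta+H$, so (D) is the same statement as (P). Lemma 6 completes the proof. ∎

*Proof of Theorem 1.* By Lemma 4(d) it suffices to treat $k=d:=s_v$. We use induction on $v$. The case $v=1$ is Lemma 5, so let $v\ge2$.

By the Smith normal form, $G_v$ has a basis $g_1,\dots,g_{2d}$ such that
$$U_v=\bigoplus_j\langle p^{u_j}g_j\rangle,\qquad v\ge u_1\ge\dots\ge u_{2d}\ge0,\qquad \sum_ju_j=vd.$$
The value of the sum forces $u_d\ge1$ and $u_{d+1}\le v-1$. With $X=\langle g_1,\dots,g_d\rangle$ and $Y=\langle g_{d+1},\dots,g_{2d}\rangle$, we therefore have
$$p^{v-1}Y\le U_v\le pX\times Y.$$

By Proposition 7, the pair $(V,H)$ in (2), with $a=v$ and $K=\prod_{i<v}G_i$, is a $p^d$-shell. We have $H\le U\le V$, where $U=\prod_i U_i$. Put
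$$G'_{v-1}=G_{v-1}\times\frac{pX\times Y}{p^{v-1}Y}\cong\mathbb Z_{p^{v-1}}^{2(s_{v-1}+d)},\qquad U'_{v-1}=U_{v-1}\times\frac{U_v}{p^{v-1}Y}.$$
Then $U'_{v-1}$ is a half of $G'_{v-1}$, and
$$V/H=G'_{v-1}\times\prod_{i<v-1}G_i,\qquad U/H=U'_{v-1}\times\prod_{i<v-1}U_i.$$
Since $d\le s_{v-1}+d$, induction gives a $p^d$-packing in $V/H$ relative to $U/H$. The composition rule gives one in $G$ relative to $U$. ∎

## 4. Two reductions for general groups

Call a group $A$ *$d$-thick* if it has a chain $A=A_0>A_1>\dots>A_l=0$ whose factors are elementary abelian of rank at least $d$. We allow $l=0$. Every group of the form $B^d$ is $d$-thick, and so is the dual of a $d$-thick group.

**Lemma 8.** *Let $X\cong\mathbb Z_{p^a}^d$, and let $A$ be $d$-thick with $p^aA=0$. There is a family of $|A|$ homomorphisms $\mu:X\to A$ such that, for each $x\in X\setminus pX$, the map $\mu\mapsto\mu(x)$ is a bijection onto $A$.*

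*Proof.* Give each $E_i=A_{i-1}/A_i$ the structure of a finite field. Since its rank is at least $d$, there is a homomorphism $\iota_i:X\to E_i$ with kernel $pX$. As $X$ is a free $\mathbb Z_{p^a}$-module, for each $\lambda\in E_i$ the map $x\mapsto\lambda\,\iota_i(x)$ lifts to a homomorphism $\mu_{i,\lambda}:X\to A_{i-1}$.

Take the $|A|$ sums $\sum_i\mu_{i,\lambda_i}$. If two tuples $(\lambda_i)$ first differ at $i$, then the corresponding values at any $x\notin pX$ differ modulo $A_i$. ∎

**Proposition 9.** *Suppose $p^aK=0$, and $K$ has a half $W$ such that $W$ and $K/W$ are $d$-thick. Then $\mathrm S(a,d,K)$ holds.*

*Proof.* Use (2) with $X=Y=\mathbb Z_{p^a}^d$, and let $J$ be an index set of size $|W|=|K/W|$. We choose three families of maps.

1. Apply Lemma 8 to $K/W$ and lift to $K$. This gives $\mu_j:X\to K$ $(j\in J)$ such that, for each $x\notin pX$, the map $j\mapsto\mu_j(x)+W$ is a bijection onto $K/W$.

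2. Apply Lemma 8 to $Y^*$ and $W^*$, and dualize. This gives $\nu_j:W\to Y$ $(j\in J)$ such that, for each $\eta\in Y^*\setminus pY^*$, the map $j\mapsto\eta\nu_j$ is a bijection onto $W^*$.

3. Let $\mathcal R$ be the family of $p^{d(a-1)}$ symmetric matrices $\sum_{i=0}^{a-2}p^iT_i$ with $T_i\in\mathcal T_d$. For each $x\not\equiv0\pmod p$, the map $R\mapsto Rx\bmod p^{a-1}$ is a bijection onto $\mathbb Z_{p^{a-1}}^d$. Indeed, if two tuples first differ at $i$, their values differ modulo $p^{i+1}$.

For $j\in J$ and $R\in\mathcal R$, put
$$\Lambda_{j,R}=\{(x,\ \mu_j(x)+u,\ Rx+\nu_j(u)):x\in X,\ u\in W\}.$$
This is a half of $G$ with $\Lambda_{j,R}+V=G$ and $\Lambda_{j,R}\cap H=0$.

To check (P), let $(x,z,y)\in G$ with $x\notin pX$. It lies in $\Lambda_{j,R}+H$ exactly when
$$z-\mu_j(x)\in W\quad\text{and}\quad Rx\equiv y-\nu_j\bigl(z-\mu_j(x)\bigr)\pmod{p^{a-1}}.$$
The first condition holds for exactly one $j$. For that $j$, the second holds for exactly one $R$.

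To check (D), let $(\xi,\zeta,\eta)\in X^*\times K^*\times Y^*$ lie outside $H^\perp$, which means $\eta\notin pY^*$. It vanishes on $\Lambda_{j,R}\cap V$ exactly when
$$\zeta|_W+\eta\nu_j=0\quad\text{and}\quad(\xi+\zeta\mu_j+\eta R)|_{pX}=0.$$
The first condition holds for exactly one $j$. Write $\eta(y)=p^{-a}b^{\mathsf T}y$, where $b\not\equiv0\pmod p$. Then
$$\eta(Rpx)=p^{-(a-1)}(Rb)^{\mathsf T}x,$$
so $R\mapsto(\eta R)|_{pX}$ is a bijection onto $(pX)^*$. Hence the second condition holds for exactly one $R$. Lemma 6 completes the proof. ∎

**Corollary 10.** *Let $K$ have square order, with $p^aK=0$ and $|K|\ge p^{2d\lceil a/2\rceil}$. Then $\mathrm S(a,d,K)$ holds.*

*Proof.* Let $b=\lceil a/2\rceil$. Then $p^bK\le K[p^b]$, and the orders of these two subgroups have product $|K|$. So some half $W$ lies between them. Both $W$ and $K/W$ are killed by $p^b$ and have order at least $p^{db}$.

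It remains to show that every group $A=\prod_j\mathbb Z_{p^{b_j}}$ with $b_j\le b$ and $\sum_jb_j\ge db$ is $d$-thick. Cut $\{1,\dots,\sum_jb_j\}$ into consecutive intervals $I_j$ of lengths $b_j$. Starting from $A$, perform steps $i=1,\dots,b$. At step $i$, multiply the current $j$th cyclic factor by $p$ whenever $I_j$ contains an integer congruent to $i$ modulo $b$.

Each interval contains at most one such integer, and there are at least $d$ such integers in total. So each step has an elementary abelian quotient of rank at least $d$. The $j$th factor is multiplied by $p$ exactly $b_j$ times, so the chain ends at $0$. ∎

The reductions so far change multiplicities by even numbers. The next one changes their parity.

**Proposition 11.** *Let $a\ge2$ and $K'=\mathbb Z_{p^{a-2}}^d\times K$. If $\mathrm S(a-1,d,K')$ holds, then*
$$\mathbb Z_{p^a}^{3d}\times K\ \to_{p^d}\ \mathbb Z_{p^{a-1}}^{2d}\times K'.$$

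*Proof.* Let $q=p^d$, $C=\mathbb Z_{p^a}^{3d}$ and $G=C\times K$. Put $V_0=pC\times K$ and $H_0=p^{a-1}C$. Identify $C/pC$ with $\mathbb F_q^3$. Multiplication by $p^{a-1}$ induces an isomorphism $C/pC\to H_0$.

The points and lines of the projective plane $\mathrm{PG}(2,q)$ are the $\mathbb F_q$-subspaces of $C/pC$ of dimension one and two. For a point $P$, let $V_P$ be its preimage in $G$. For a line $\ell$, let $H_\ell$ be its image in $H_0$. Then
$$H_\ell\le H_0\le V_0\le V_P,\qquad [G:V_P]=q^2=|H_\ell|,$$
so $(V_P,H_\ell)$ is balanced.

The sets $V_P\setminus V_0$ partition $G\setminus V_0$. A nonzero additive character $x\mapsto p^{-1}\operatorname{Tr}(b\cdot x)$ of $\mathbb F_q^3$ vanishes on exactly one line, namely $\{x:b\cdot x=0\}$. So the sets $H_\ell^\perp\setminus H_0^\perp$ partition $G^*\setminus H_0^\perp$.

Suppose $P\subset\ell$. Lift an $\mathbb F_p$-basis of $C/pC$ adapted to this flag. This gives $C=C_1\times C_2\times C_3$ with $C_i\cong\mathbb Z_{p^a}^d$, where $C_1$ reduces to $P$ and $C_1\times C_2$ reduces to $\ell$. Then
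$$V_P/H_\ell=\underbrace{C_1/p^{a-1}C_1}_{X}\times\underbrace{(pC_2/p^{a-1}C_2)\times K}_{\cong\,K'}\times\underbrace{pC_3}_{Y},$$
with $X\cong Y\cong\mathbb Z_{p^{a-1}}^d$. In these coordinates,
$$V_0/H_\ell=pX\times K'\times Y,\qquad H_0/H_\ell=0\times0\times p^{a-2}Y.$$
This is the pair in $\mathrm S(a-1,d,K')$. By Lemma 4(c), the pair $(V_P\setminus V_0,\ H_\ell^\perp\setminus H_0^\perp)$ is $q$-good in $G$.

The point-line incidence graph is regular and bipartite, so it has a perfect matching. Choose one matched pair $(P_*,\ell_*)$, and apply Lemma 4(b) to all the other matched pairs. By the two partitions above, the union is $(G\setminus V_{P_*},\ G^*\setminus H_{\ell_*}^\perp)$. Thus $(V_{P_*},H_{\ell_*})$ is a $q$-shell, with quotient $\mathbb Z_{p^{a-1}}^{2d}\times K'$. ∎

## 5. The lower bounds in Theorem 2

**Proposition 12.** *Let $G$ have square order, with $G=0$ or $w(G)\ge2$. Then $G^d\to_{p^d}0$ for every $d\ge1$.*

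*Proof.* Proposition 9, applied to the $d$th power of any half of $K$, shows that
$$\mathrm S(a,d,K^d)\text{ holds whenever }|K|\text{ is a square and }p^aK=0.\tag{5}$$
We use induction on $|G|$. The case $G=0$ is trivial, so let $G\ne0$ have exponent $p^a$.

*Case $w(G)\ne3$.* Write $G=\mathbb Z_{p^a}^2\times K$ and put $G'=\mathbb Z_{p^{a-1}}^2\times K$. By (5), $G^d\to_{p^d}(G')^d$. If $w(G)\ge4$, then $w(G')=w(G)-2\ge2$. If $w(G)=2$, then $p^{a-1}K=0$, so $G'=0$ or $w(G')\ge2$.

*Case $w(G)=3$.* Since $|G|$ is a square, $a\ge2$. Write $G=\mathbb Z_{p^a}^3\times K$. The group $K'=\mathbb Z_{p^{a-2}}\times K$ has square order and is killed by $p^{a-1}$. Put $G'=\mathbb Z_{p^{a-1}}^2\times K'$, so that $w(G')\ge2$. By (5) and Proposition 11, $G^d\to_{p^d}(G')^d$.

In both cases $G'$ has smaller square order, and induction applies. ∎

This proves the existence statements of Theorem 2(a). For the lower bound in (b), we reduce the exponent while keeping many factors of maximal order.

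**Lemma 13.** *Let $d\ge3$ be odd, $a\ge2$ and $w\ge5d-1$. Let $G=\mathbb Z_{p^a}^w\times K$ have square order, where $p^{a-1}K=0$. Then*
$$G\to_{p^d}\begin{cases}\mathbb Z_{p^{a-1}}^{w}\times K&\text{if $w$ is even},\\[2pt] \mathbb Z_{p^{a-1}}^{w-d}\times\mathbb Z_{p^{a-2}}^d\times K&\text{if $w$ is odd}.\end{cases}$$

*Proof.* A *step of size $h\ge d$* replaces $2h$ factors $\mathbb Z_{p^a}$ of the current group by $\mathbb Z_{p^{a-1}}$. By Corollary 10 and Lemma 4(d), it is a valid $\to_{p^d}$ reduction if the product of the other factors has order at least $p^{2h\lceil a/2\rceil}$.

The other factors include $w-2h$ of the original $w$ factors. These have order at least $p^{a-1}$, and at the first step they have order $p^a$. For $a\ge2$ we have $\lceil a/2\rceil\le\min(a-1,\,2a/3)$. Therefore:

- any step with $h\le w/4$ is valid;
- a first step with $h\le3w/10$ is valid.

Suppose $w$ is even. Take a step of size $\lceil w/4\rceil$ and then one of size $\lfloor w/4\rfloor$. Both sizes are at least $d$, and their sum is $w/2$. Since $w\ge14$, we have $\lceil w/4\rceil\le(w+2)/4\le3w/10$. So both steps are valid.

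Suppose $w$ is odd. Then $w=3d+2D$ with $D\ge d$. Write $D=h+jd$ with $d\le h<2d$ and $j\ge0$. Take a step of size $h$, followed by $j$ steps of size $d$. These are valid because $w\ge3d+2h>7h/2$ and $w\ge4d$. We reach
$$\mathbb Z_{p^a}^{3d}\times K_1,\qquad K_1=\mathbb Z_{p^{a-1}}^{2D}\times K.$$
The group $K'=\mathbb Z_{p^{a-2}}^d\times K_1$ has square order and is killed by $p^{a-1}$. Also
$$\log_p|K'|\ge(a-2)d+2D\ge ad\ge2d\lceil(a-1)/2\rceil.$$
Corollary 10 gives $\mathrm S(a-1,d,K')$. Proposition 11 now gives the result, since $2d+2D=w-d$. ∎

**Proposition 14.** *If $d$ is odd, $|G|$ is a square and $w(G)\ge6d-1$, then $\kappa(G)\ge d$.*

*Proof.* The case $d=1$ follows from Proposition 12, so let $d\ge3$. Consider groups of square order and exponent $p^a$, with $a\ge1$, that satisfy two conditions:

- at least $5d-1$ cyclic factors have order $p^a$;
- if $a\ge2$, at least $6d-1$ cyclic factors have order at least $p^{a-1}$.

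The given $G$ is such a group. We show by induction on $a$ that every such group has a $p^d$-packing. For $a=1$, use Lemmas 5 and 4(d).

For $a\ge2$, apply Lemma 13. All the factors counted in the second condition now have order at least $p^{a-2}$, and all but at most $d$ of them have order exactly $p^{a-1}$. So the new group satisfies both conditions with $a-1$ in place of $a$, and the composition rule finishes the induction. ∎

One of $\lfloor w/6\rfloor$ and $\lfloor w/6\rfloor-1$ is odd, so Proposition 14 gives the lower bound in Theorem 2(b) for $w\ge12$. For $w<12$ that bound is trivial.

## 6. The upper bound in Theorem 2

We need the standard multiplier property:
$$\text{if $|G|$ is a square and $f,\hat f$ are rational-valued, then $f(jx)=f(x)$ whenever $p\nmid j$.}\tag{6}$$
Indeed, Galois conjugation gives $\hat f(j\xi)=\hat f(\xi)$, and (6) follows by Fourier inversion.

**Proposition 15.** *If $G$ has a $t$-packing, then $t<p^{w(G)}$.*

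*Proof.* Let $|G|=n^2$, $\exp G=p^a$ and $q=p^{w(G)}$. If $a=1$, then $t\le n<n^2=q$. So let $a\ge2$, and suppose that $t\ge q$.

Let $U$ be the avoided subgroup, and let $f$ be the colouring from Lemma 4(a). It satisfies (6). Rescale $f$ so that the $v_i$ become unit vectors. Their inner products are then at least $-1/(t-1)\ge-1/(q-1)$.

Put
$$\Omega=p^{a-1}G,\qquad N=G[p^{a-1}],\qquad u=|U\cap\Omega|.$$
Then $|\Omega|=[G:N]=q$, $\Omega\le N$ and $|U+\Omega|=nq/u$. Let $g(x)$ be the average of $f$ over $x+\Omega$. Since $\hat g=\hat f\cdot1_{\Omega^\perp}$, Parseval's identity gives
$$\sum_{x\in G}\|g(x)\|^2=|\Omega^\perp\setminus U^\perp|=\frac{n^2}{q}-\frac{nu}{q}.\tag{7}$$

Let $x\notin N$, and put $h=p^{a-1}x$, an element of order $p$ in $\Omega$. Every $y\in x+\Omega$ satisfies $y+h=(1+p^{a-1})y$. By (6), $f$ is constant on each coset of $\langle h\rangle$ in $x+\Omega$.

Put $z=|(x+\Omega)\cap U|\in\{0,u\}$. Then $g(x)$ is $p/q$ times a sum of $m=(q-z)/p$ of the unit vectors $v_i$, with repetitions allowed. Such a sum has squared norm at least
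$$m-\frac{m(m-1)}{q-1}=\frac{m(q-m)}{q-1}.$$
Hence
$$\|g(x)\|^2\ge\frac{(q-z)(pq-q+z)}{q^2(q-1)}\ge\frac{1-z^2/q^2}{q-1}.$$

There are $n^2(q-1)/q$ elements $x\notin N$. Those with $z\ne0$ lie in $(U+\Omega)\setminus N$, so there are fewer than $nq/u$ of them. Therefore
$$\sum_{x\in G}\|g(x)\|^2>\frac{n^2}{q}-\frac{nq}{u}\cdot\frac{u^2}{q^2(q-1)}\ge\frac{n^2}{q}-\frac{nu}{q},$$
contradicting (7). ∎

Since $t$ is a power of $p$, we obtain $\kappa(G)\le w(G)-1$. In particular, there is no LP-packing when $w(G)=1$. This completes the proof of Theorem 2.

## 7. Proof of Theorem 3

Let $|G|=4c^2$. A subset $D$ of size $2c^2-c$ is a Hadamard difference set exactly when its nonprincipal character sums have modulus $c$. It is reversible exactly when these sums are real. Hence a subset $D$ is a reversible Hadamard difference set if and only if $f=1-2\cdot1_D$ satisfies
$$\hat f(0)=1\quad\text{and}\quad\hat f(\xi)=\pm1\text{ for all }\xi.\tag{8}$$

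*Existence.* If $w(G)\ge2$, take either part of the $2$-packing given by Proposition 12. If $w(G)=1$ and $\exp G\le4$, then $G=\mathbb Z_4\times(\mathbb Z_2^2)^r$ for some $r\ge0$. On a group of order $4$, the function $1-2\cdot1_{\{0\}}$ satisfies (8). The tensor product of these functions is a $\pm1$-valued function on $G$ satisfying (8). This is the classical product construction.

*Nonexistence.* Suppose that $w(G)=1$, that $\exp G=2^a\ge8$, and that $f:G\to\{\pm1\}$ satisfies (8). Write $2^{a-1}G=\{0,h\}$ and put $g(x)=\frac12\bigl(f(x)+f(x+h)\bigr)$. Parseval's identity gives $\sum_xg(x)^2=|G|/2$. So $f(x+h)=f(x)$ for exactly half of the elements $x$.

By (6), this equality holds for each of the $|G|/2$ elements $x$ of order $2^a$, since $x+h=(1+2^{a-1})x$. It also holds at $2x$ for any such $x$, since $2x+h=(1+2^{a-2})\,2x$ and $1+2^{a-2}$ is odd. This gives more than $|G|/2$ elements, a contradiction. ∎

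## 8. What remains open

Theorem 2 gives $\kappa(G)=1$ when $w(G)=2$, but it does not determine $\kappa(G)$ in general. For $G\cong A\times A$, Theorems 1 and 2 give $w/2\le\kappa(G)\le w-1$.

The constant $1/6$ in Theorem 2(b) is not claimed to be optimal. For $\mathbb Z_{p^2}^r$ with $r$ odd, the bound $\sigma(p,r)$ of [2] can be larger than that general bound, for instance when $p=2$. In the other direction, $\sigma(p,r)=1$ when $r$ is prime and $p\ge r$, whereas Theorem 2(b) grows linearly in $r$.

We have not classified the subgroups $U$ that can occur, and we have not treated groups whose order is not a prime power.
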